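\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs,amsmath}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\matx}[1]{\left(\begin{matrix} #1 \end{matrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
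\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The threefold way for Anderson type operators:\\ exact multiplicities and spectral statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Anderson type operators on $\ell^2(\ZZ^d;\CC^N)$ with random perturbations of any finite rank and a stationary matrix valued background with invertible hopping. For $d\geq 2$ we prove that symmetry is the only source of degeneracy in the singular spectrum, at all energies and every disorder. Almost surely each eigenspace is irreducible under the unitary and antiunitary symmetries of the model, and the same rule gives the multiplicity of the whole singular spectrum. An irreducible model therefore has multiplicity one in the orthogonal and unitary classes, and two in the symplectic class. For $d=1$ this is false: irreducible chains can have any power of two as multiplicity, and every exception comes from a Clifford algebra.

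For periodic models with $d\geq2$ we also prove a Minami type estimate at all energies and identify the compound Poisson limit of the local statistics in the localized region. It is Poisson exactly when the symmetries force no degeneracy.
\end{abstract}

{\bf keywords:} Random Operators, Spectral Multiplicity, Minami Estimate, Jordan Algebras.\\

{\bf MSC-2020:} 81Q10, 47B80, 47A10, 82B44.\\

\section{Introduction}
A self-adjoint operator is determined by its spectral measure and its multiplicity function. For random operators much is known about the first, especially in the localized region \cite{FS,AM}. The second is well understood mainly when the randomness has rank one. We consider the operators
\begin{equation}\label{model}
H^\omega=H_0+\sum_{n\in\Nc}\omega_nP_n,
\end{equation}
where the $\omega_n$ are independent with absolutely continuous laws and the $P_n$ are finite rank projections with sum $I$.

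When the $P_n$ have rank one, simplicity of the eigenvalues of the Anderson model is due to Simon \cite{S}, and that of the singular spectrum to Jak\v{s}i\'c-Last \cite{JL}. For higher rank the guiding principle, familiar from Wigner \cite{W} and Dyson \cite{D}, is that a degeneracy which survives the disorder must come from a symmetry. Naboko-Nichols-Stolz \cite{NNS} took this heuristic as their starting point. Among other cases, they proved simplicity of eigenvalues when $H_0$ is the Laplacian and the $P_n$ project onto line segments or onto $2\times2$ squares. Upper bounds on the multiplicity were given by Mallick \cite{M} and Mallick-Dolai \cite{MD}. The principle is not a fact of linear algebra. For Hermitian pencils it amounts to Kippenhahn's conjecture, which Laffey \cite{L} disproved. Persistent degeneracies that are not explained by graph automorphisms appear in \cite{BL,MN}.

A closely related question concerns local statistics. Minami \cite{Mi} proved that they are Poisson in the localized region of the rank one model, and Klein-Molchanov \cite{KM} deduced simplicity from his two-eigenvalue estimate. For higher rank, Hislop-Krishna \cite{HK} showed that the limit points are compound Poisson, without determining the L\'evy measure. Near spectral edges, Poisson statistics were obtained by Dietlein-Elgart \cite{DE} in the continuum, and by Herschenfeld-Hislop \cite{HH} for the lattice Laplacian with cubic blocks. The extension to the whole localized region is listed as an open problem in \cite{HH}.

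Mallick-Krishna \cite{MK} linked the two questions for general $H_0$. They showed that a lower bound on the multiplicity of the point spectrum spreads from a set of positive measure to all energies, that multiplicity above one excludes Poisson statistics, and that a Minami type estimate bounds the multiplicity from above. These results do not say what the multiplicity of a given model is, what causes it, or whether the converse implications hold. We answer these three questions for the following class of tight binding operators.

Let $\Hi=\ell^2(\ZZ^d;\CC^N)$. For $B\subset\ZZ^d$ let $\chi_B$ be the projection onto $\Hi_B=\ell^2(B;\CC^N)$, let $H^\omega_B$ be the compression of $H^\omega$ to $\Hi_B$, and let $|B|$ be the number of sites. Fix $\ell\geq1$. A \emph{cell} is a cube $\ell m+\{1,\dots,\ell\}^d$ with $m\in\ZZ^d$. A \emph{box} is a finite product of intervals which is a union of cells. The unit vectors of $\ZZ^d$ are $\ee_1,\dots,\ee_d$.

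\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item The $P_n$ are mutually orthogonal projections with sum $I$. Each is multiplication by a matrix valued function supported in one cell. Translation by $\ell\ee_1$ permutes them.
\item $H_0$ is bounded and self-adjoint, and $H_0(x,y)=0$ for $|x-y|_\infty>1$. For each $j$ and each finite rectangle $F$ in a hyperplane $x_j=const$, the map $\chi_FH_0:\Hi_{F+\ee_j}\to\Hi_F$ is invertible.
\item $H_0$ commutes with translation by $\ell\ee_1$. More generally, it may be random and independent of $\omega$, with a law invariant under this translation.
\item The $\omega_n$ are independent and have densities $g_n$.
\end{enumerate}
\end{hypothesis}

For nearest neighbour operators, the invertibility in (2) just says that the matrices $H_0(x,x+\ee_j)$ are invertible. The hypothesis allows polymer models with blocks of any size, several orbitals per site, spin-orbit coupling, constant magnetic fields and random hopping. If $H_0$ is random, all statements refer to almost every fixed realization of it.

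Let $\Sy$ be the algebra of bounded \emph{real-linear} operators on $\Hi$ which commute with $H_0$ and with every $P_n$. It contains multiplication by $i$ and all unitary and antiunitary symmetries of the family \eqref{model}. It is closed under adjoints with respect to $\Re\dprod\cdot\cdot$, and it is finite dimensional by Lemma \ref{lemLocal}. A minimal non-zero $\Sy$-invariant subspace will be called a \emph{multiplet}. The \emph{length} of a finite dimensional invariant subspace is the number of multiplets in a direct sum decomposition of it. Let $Z_\alpha$ be the minimal central projections of $\Sy$. Each multiplet lies in one of the spaces $Z_\alpha\Hi$, and all multiplets in $Z_\alpha\Hi$ have the same complex dimension $m_\alpha$. The numbers $m_\alpha$ are the degeneracies forced by symmetry.

We call the model \emph{irreducible} if the complex-linear elements of $\Sy$ are scalars. Then either there is no antiunitary symmetry (unitary class), or there is one, $\Theta$, unique up to a phase, with $\Theta^2=1$ (orthogonal class) or $\Theta^2=-1$ (symplectic class). This is Dyson's threefold way. The dimension of a multiplet is $1$, $1$ and $2$ respectively. Our main result is the following.

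\begin{theorem}\label{mainThm}
Assume Hypothesis \ref{hyp} and $d\geq2$. Then almost surely:
\begin{enumerate}
\item Every eigenspace of $H^\omega$ is a single multiplet.
\item The singular part of $H^\omega$ on $Z_\alpha\Hi$, if present, has uniform multiplicity $m_\alpha$. The singular spectral measures belonging to different $\alpha$ are mutually singular.
\end{enumerate}
In particular, the singular spectrum of an irreducible model is simple in the orthogonal and unitary classes, and has multiplicity exactly two in the symplectic class.
\end{theorem}

The restriction on the dimension is necessary.

\begin{theorem}\label{chainThm}
Assume Hypothesis \ref{hyp}, let $d=1$, and let the model be irreducible. Then either the conclusions of Theorem \ref{mainThm} hold, or $N$ is a power of two and the singular spectrum almost surely has uniform multiplicity $N/2$.

Every power of two occurs. Let $j\geq0$, $k=2j+3$, $N=2^{j+1}$, and let $\gamma_1,\dots,\gamma_k$ be anticommuting Hermitian involutions of $\CC^N$. With indices taken modulo $k$, the model
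\begin{equation}\label{clifford}
(H^\omega\psi)(x)=\psi(x+1)+\psi(x-1)+(\gamma_x+\omega_x)\psi(x)
\end{equation}
is irreducible and its singular spectrum has multiplicity $2^j$. For even $j$ it has no antiunitary symmetry.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Neither theorem assumes localization or any condition on the support of $g_n$. By Lemma \ref{lemLocal}, finding $\Sy$ is a linear problem for a single real $2N\times 2N$ matrix.
\item If $N=1$, then $m_\alpha=1$. So the singular spectrum is simple for blocks of every size and every admissible background. If $N=2$, the $P_n$ project onto single sites, and $H_0$ consists of $SU(2)$ valued nearest neighbour hoppings with irreducible holonomy, then every eigenvalue is exactly double.
\item For $j=2$, all eigenvalues of \eqref{clifford} are fourfold although the only symmetries are scalars. The statement is not vacuous: for i.i.d. unbounded $\omega_x$ the spectrum is purely singular by the argument of Simon-Spencer \cite{SS}. A stack of uncoupled copies of this chain shows that invertible hopping in one direction would not suffice in Theorem \ref{mainThm}.
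\end{enumerate}
\end{remark}

For the local statistics we need periodicity in all directions.

\begin{hypothesis}\label{hypPer}
Hypothesis \ref{hyp} holds, $d\geq2$, and $H_0$ is not random. The operator $H_0$, the family $\{P_n\}$ and the law of $\omega$ are invariant under $\ell\ZZ^d$. Finally, $g_n(t)\leq C(1+t^2)^{-1}$.
\end{hypothesis}

\begin{theorem}\label{minamiThm}
Assume Hypothesis \ref{hypPer}. There are $\theta>0$ and $L_0$ such that, for each bounded interval $U$ and some constant $C_U$,
$$\PP\left(\ran E_{H^\omega_\Lambda}(I)\text{ has length at least two}\right)\leq C_U|\Lambda|^4|I|^{1+\theta}$$
for all intervals $I\subset U$ and all boxes $\Lambda$ with sides at least $L_0$.
\end{theorem}

For boxes, this gives the generalized Minami estimate which is an assumption in \cite{MK}, with the best possible threshold $K=\max_\alpha m_\alpha$. The exponents $4$ and $\theta$ are not claimed to be optimal.

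Translations permute the $Z_\alpha$, so after replacing $\ell$ by a multiple we may assume that each $Z_\alpha$ is periodic. With $B_0$ a cell, define the density of states measure for multiplets of type $\alpha$ by
$$\kappa_\alpha(A)=\frac1{m_\alpha\ell^d}\,\Ex\Tr\left(\chi_{B_0}Z_\alpha E_{H^\omega}(A)\right).$$
Its distribution function is Lipschitz, and we denote its derivative by $n_\alpha$. We say that \emph{localization holds} on a bounded open interval $U$ if, for some $0<s<1$ and $C,\gamma>0$,
\begin{equation}\label{loc}
\Ex\norm{\chi_x(H^\omega_\Lambda-z)^{-1}\chi_y}^s\leq Ce^{-\gamma|x-y|}
\end{equation}
for all boxes $\Lambda$, $\Re z\in U$ and $0<\Im z\leq1$. This is the usual fractional moment condition; see \cite{AM}, and \cite{ESS} for matrix valued models at large disorder. Let $\Lambda_L=\{1,\dots,L\ell\}^d$, and let
$$\xi_{L,E}=\sum_j\delta_{|\Lambda_L|(E_j-E)},$$
where $E_j$ runs over the eigenvalues of $H^\omega_{\Lambda_L}$ with multiplicity.

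\begin{theorem}\label{statThm}
Assume Hypothesis \ref{hypPer} and localization on $U$. Let $E\in U$ be any point at which all the derivatives $n_\alpha(E)$ exist. Then, as $L\to\infty$,
$$\xi_{L,E}\longrightarrow\sum_\alpha m_\alpha\Pi_\alpha\qquad\text{in distribution},$$
where the $\Pi_\alpha$ are independent Poisson processes on $\RR$ of intensities $n_\alpha(E)$. If every $g_n$ is positive almost everywhere, so is every $n_\alpha$.
\end{theorem}

Thus the L\'evy measure left undetermined in \cite{HK} is $\sum_\alpha n_\alpha(E)\delta_{m_\alpha}$ per unit length, and the implications studied in \cite{KM,MK} become equivalences.

\begin{corollary}\label{equivCor}
Assume Hypothesis \ref{hypPer}, localization on $U$, and $g_n>0$ almost everywhere. The following are equivalent.
\begin{enumerate}
\item All $m_\alpha$ equal one.
\item The singular spectrum of $H^\omega$ is almost surely simple.
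\item For some $C,a,\theta>0$, one has $\PP(\Tr E_{H^\omega_\Lambda}(I)\geq2)\leq C|\Lambda|^a|I|^{1+\theta}$ for all large boxes $\Lambda$ and all intervals $I\subset U$.
\item The local statistics is Poisson at almost every $E\in U$.
\end{enumerate}
\end{corollary}

\subsection*{Ideas of Proofs}
The main task is to find, for a long box, one configuration with no accidental degeneracy. We regard the box as part of an infinite bar. On the solution space of the bar, each variable $\omega_n$ defines the quadratic form $\norm{P_n\psi}^2$. Stationarity forces the forms on the left of a cut to span generically the same space as those on the right, and this makes the span a Lie algebra (Lemma \ref{lemLie}). Lie algebras of transfer matrices were used by Goldsheid-Margulis \cite{GM} for the Anderson model on a strip. Here we cannot compute the algebra, since $H_0$ is arbitrary. Instead we show that it is graded, so that the classical Tits-Kantor-Koecher correspondence \cite{K} produces a Jordan algebra $J$. The Green matrices of the left half of the bar fill an open subset of $J$ (Lemma \ref{lemJordan}), and the commutant of $J$ is $\Sy$ (Lemma \ref{lemCommutant}).

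A dimension count then shows that generic eigenspaces look like ranges of primitive projections of $J$ (Lemma \ref{lemBox}). By Jordan-von Neumann-Wigner \cite{JNW}, a simple summand of $J$ of rank at least three is a full algebra of real, complex or quaternionic Hermitian matrices. In that case the ranges are multiplets; Lemma \ref{lemFrame} is the part of their argument that we need. When $d\geq2$, three cells in the cross-section guarantee rank at least three. When $d=1$ the rank can be two, which gives the Clifford algebras.

The passage to infinite volume (Lemma \ref{lemTransfer}) uses a discriminant, the limit $\Im z\to\infty$ and spectral averaging, following \cite{NNS,MD,MK}. Sublevel estimates for discriminants were used for level spacing in \cite{IM,DE}. In Theorem \ref{minamiThm} we apply them to a Schur complement of bounded size, which is why the gain is a power of $|I|$. Theorem \ref{statThm} then follows Minami's scheme.

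\section{Proofs of the Theorems}
We use two standard facts. The first is spectral averaging: for a self-adjoint $H$, a finite rank projection $P$ and a Borel set $A$,
\begin{equation}\label{average}
\int_\RR PE_{H+tP}(A)P\,dt=|A|\,P.
\end{equation}
Indeed, $P(H+tP-z)^{-1}P=(M(z)+t)^{-1}$ with $\Im M(z)<0$ for $\Im z>0$, and the imaginary part of this matrix has integral $\pi P$. If the $g_n$ are uniformly bounded, \eqref{average} gives the Wegner estimate
\begin{equation}\label{wegner}
\Ex\Tr\left(\chi_xE_{H^\omega_\Lambda}(A)\right)\leq C|A|
\end{equation}
for every union of cells $\Lambda$ and every $x\in\Lambda$.

The second concerns the Borel transform $F_\mu(z)=\int(u-z)^{-1}d\mu(u)$ of a finite positive measure with singular part $\mu_s$. For real $f\in L^1(\mu)$ and $\mu_s$-almost every $E$,
\begin{equation}\label{poisson}
\Im F_\mu(E+i\epsilon)\to\infty,\qquad\frac{\Im F_{f\mu}(E+i\epsilon)}{\Im F_\mu(E+i\epsilon)}\to f(E)\qquad(\epsilon\downarrow0);
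\end{equation}
see \cite{J}. We also use the basic dimension theory of semialgebraic sets \cite{BCR}.

For a box $\Lambda$, let $\Sy_\Lambda$ be the algebra of real-linear operators on $\Hi_\Lambda$ which commute with $H^\omega_\Lambda$ for all $\omega$.

\begin{lemma}\label{lemLocal}
Every $S\in\Sy$ acts site by site, $(S\psi)(x)=S(x)\psi(x)$, and it is determined by $S(x)$ for any one site $x$. There is a cubic box $\Lambda_*$, with at least three cells on each side, such that $\Sy_\Lambda=\Sy|_{\Hi_\Lambda}$ for every box $\Lambda\supset\Lambda_*$.
\end{lemma}
\begin{proof}
Let $S$ belong to $\Sy$, or to $\Sy_\Lambda$ for a box with at least two cells on each side. It commutes with the projection onto each cell. Compress $S$ and $H_0$ to the union of two cells adjacent in direction $j$. Suppose $S$ commutes with the projection $\Pi\neq0,1$ onto the part $x_j\leq k$ of this union. Then it commutes with
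$$\Pi H_0(1-\Pi)H_0\Pi\qquad\text{and}\qquad(1-\Pi)H_0\Pi H_0(1-\Pi).$$
By Hypothesis \ref{hyp}(2), the ranges of these Hermitian operators are the layers $x_j=k$ and $x_j=k+1$. So $S$ commutes with the projections onto these layers. Starting from the interface of the two cells, induction gives the same for all layers. Since $j$ is arbitrary, $S$ acts site by site. The relation
$$S(x)H_0(x,x+\ee_j)=H_0(x,x+\ee_j)S(x+\ee_j)$$
shows that $S\mapsto S(x)$ is injective. Hence $S^*S$ and $S(x)^*S(x)$ have the same minimal polynomial, and $\norm S=\norm{S(x)}$.

As a cubic box $\Lambda\ni0$ increases to $\ZZ^d$, the finite dimensional spaces $\{S(0):S\in\Sy_\Lambda\}$ decrease. They are therefore constant from some $\Lambda_*$ on. Each element of $\Sy_{\Lambda_*}$ extends uniquely, with the same norm, to all the larger cubes, and so to an element of $\Sy$. For any box $\Lambda\supset\Lambda_*$, the injective restriction maps $\Sy\to\Sy_\Lambda\to\Sy_{\Lambda_*}$ are then bijective.
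\end{proof}

Until the end of Lemma \ref{lemBox} we work on a bar $\ZZ\times W$ which is a union of cells and contains $\Lambda_*$. Here $W$ is a finite rectangle, or a point if $d=1$. The sequence $\omega$ is now an arbitrary real parameter. Since $\sum P_n=I$, the energy can be absorbed into it. Put $V=\ell^2(W;\CC^N)$. On the bar, the equation $H^\omega\psi=0$ reads
\begin{equation}\label{jacobi}
T_j\psi_{j+1}+A_j(\omega)\psi_j+T_{j-1}^*\psi_{j-1}=0,\qquad\psi_j\in V,
\end{equation}
where the $T_j$ are invertible and do not depend on $\omega$.

The $k$-th \emph{slab} consists of the layers $(k-1)\ell<j\leq k\ell$, and the $k$-th \emph{cut} separates the slabs $k$ and $k+1$. Each $P_n$ lies in one slab. A solution of \eqref{jacobi}, with no condition at infinity, is determined by its data
$$(u,v)=(\psi_{k\ell},\,T_{k\ell}\psi_{k\ell+1})\in V\oplus V$$
at any cut. In these coordinates the form $\psi\mapsto\norm{P_n\psi}^2$ is a Hermitian matrix $Q_n^k(\omega)$. It is a polynomial in the variables of the slabs from the cut up to the one containing $P_n$. Let $\qf_k^-(\omega)$ and $\qf_k^+(\omega)$ be the real spans of the $Q_n^k(\omega)$ with $P_n$ to the left and to the right of the cut. For Hermitian matrices on $V\oplus V$, put
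$$\{Q,Q'\}=Q\Gamma Q'-Q'\Gamma Q,\qquad\Gamma=\matx{0&1\\-1&0}.$$

\begin{lemma}\label{lemLie}
There are real spaces $\hf_k$, independent of $\omega$, with the following properties.
\begin{enumerate}
\item $\qf_k^\pm(\omega)\subset\hf_k$ for all $\omega$. For each sign, equality holds for some $\omega$.
\item If $\tau(\omega)$ is the transfer matrix from the cut $k$ to the cut $k'$, then $\tau(\omega)^*\hf_{k'}\tau(\omega)=\hf_k$.
\item $\hf_k$ is closed under $\{\cdot,\cdot\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_k^\pm=\max_\omega\dim\qf_k^\pm(\omega)$. Moving the cut to the right only changes coordinates and passes forms from the right family to the left one. So $r_k^-$ is non-decreasing in $k$ and $r_k^+$ is non-increasing. Both sequences are bounded and stationary by Hypothesis \ref{hyp}(3), hence constant for almost every $H_0$. There are only countably many bars, so the exceptional set of $H_0$ can be fixed once for all of them.

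Choose the variables to the left of the cut $k$ so that $\dim\qf_k^-(\omega)$ is maximal. Whatever the variables on the right are, moving the cut to the right cannot increase this dimension. Hence $\qf_k^+(\omega')\subset\qf_k^-(\omega)$ for every $\omega'$. In the same way, a space $\qf_k^+$ of maximal dimension contains every $\qf_k^-$. So all the spaces of maximal dimension, of either sign, coincide. This defines $\hf_k$ and proves (1), and $\dim\hf_k$ does not depend on $k$.

For (2), let $k<k'$. Fix the variables between the cuts, and choose those to the left of $k$ so that $\qf_k^-(\omega)=\hf_k$. Then $\hf_k\subset\tau^*\qf_{k'}^-(\omega)\tau\subset\tau^*\hf_{k'}\tau$, and the dimensions agree.

For (3), let $\phi,\psi$ solve \eqref{jacobi} for $\omega,\omega'$, with data $\Phi,\Psi$ at the cut $k$. Green's identity says
$$\dprod{\tau(\omega)\Phi}{\Gamma\tau(\omega')\Psi}-\dprod\Phi{\Gamma\Psi}=-\sum_n(\omega_n'-\omega_n)\dprod\phi{P_n\psi},$$
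where the sum is over the $P_n$ between the cuts. Thus $\tau^*\Gamma\tau=\Gamma$ and $\tau^*\Gamma\partial_n\tau=-Q_n^k$, where $\partial_n=\partial/\partial\omega_n$. It follows that $\partial_n\tau=\tau\Gamma Q_n^k$.

Given $Q\in\hf_k$ and a point $\omega$, write $Q=\tau(\omega)^*R\tau(\omega)$ with $R\in\hf_{k'}$. By (2), the derivative $\partial_n(\tau^*R\tau)=\{Q,Q_n^k(\omega)\}$ lies in $\hf_k$. As $k'$, $n$ and $\omega$ vary, the $Q_n^k(\omega)$ span $\hf_k$.
\end{proof}

For $k,k'\geq1$, let $H^-$ and $H^+$ be the compressions of $H^\omega$ to the layers $-k\ell<j\leq0$ and $0<j\leq k'\ell$ of the bar. They depend on disjoint sets of variables $\omega_-$ and $\omega_+$. When they are invertible, define the following Hermitian matrices on $V$ from the corner blocks of their inverses:
$$G^-=(H^-)^{-1}(0,0),\qquad\Sigma^+=T_0\,(H^+)^{-1}(1,1)\,T_0^*.$$
For a solution with data $(u,v)$ at the cut $0$,
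\begin{equation}\label{dirichlet}
\psi_{-k\ell}=0\iff u=-G^-v,\qquad\quad\psi_{k'\ell+1}=0\iff v=-\Sigma^+u.
\end{equation}

By a \emph{Jordan algebra} we mean a real space $J$ of Hermitian matrices which contains $1$ and is closed under squaring. It is then closed under $XY+YX$ and $XYZ+ZYX$. It also contains the spectral projections of its elements, and their inverses when these exist.

\begin{lemma}\label{lemJordan}
There are a Jordan algebra $J$ on $V$ and an integer $k_0$ such that:
\begin{enumerate}
\item $G^-$ and $\Sigma^+$ belong to $J$, for all $k,k'$ and $\omega$ for which they are defined.
\item $J$ contains the restriction to the layer $0$ of every $P_n$.
\item For $k\geq k_0$, the map $\omega_-\mapsto G^-\in J$ is a submersion outside a proper algebraic set.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\hf=\hf_0$ and
$$a(X)=\matx{X&0\\0&0},\qquad b(Z)=\matx{0&Z\\Z^*&0},\qquad c(Y)=\matx{0&0\\0&Y}.$$
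Direct multiplication gives
\begin{equation}\label{brackets}
\begin{gathered}
\{a(X),c(Y)\}=b(XY),\\
\{a(X),b(Z)\}=a(XZ^*+ZX),\qquad\{c(Y),b(Z)\}=-c(YZ+Z^*Y).
\end{gathered}
\end{equation}

We first show that $\hf$ is graded. Set all variables of the slab $1$ equal to $t$. The form $\sum_{j=1}^\ell\norm{\psi_j}^2$ lies in $\hf$ and is a polynomial in $t$. By \eqref{jacobi}, the leading term of $\psi_j$ is $(-t)^{j-1}(T_0\cdots T_{j-1})^{-1}v$. So the leading coefficient of the form is $c(K_+)\in\hf$ with $K_+>0$. The slab $0$ gives in the same way $a(K_-)\in\hf$ with $K_->0$. The same holds at every cut.

Put $Z=K_-K_+$. By \eqref{brackets} and induction, $\hf$ contains $a(Z^mK_-)$ and $b(Z^{m+1})$ for all $m\geq0$. The matrix $Z$ is similar to a positive definite one, so $1$ is a real combination of its positive powers. Hence $b(1)\in\hf$. The map $\{\cdot,b(1)\}$ multiplies the three kinds of matrices by $2$, $0$ and $-2$. Therefore $\hf$ contains the $a$, $b$ and $c$ parts of each of its elements.

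Let $J_a=\{X:a(X)\in\hf\}$ and $J_c=\{Y:c(Y)\in\hf\}$. By \eqref{brackets},
\begin{equation}\label{pair}
X\in J_a,\ Y\in J_c\quad\Longrightarrow\quad XYX\in J_a,\ YXY\in J_c.
\end{equation}
Both spaces contain invertible elements, so they have the same dimension. If $K\in J_a$ is invertible, the map $Y\mapsto KYK$ is thus onto $J_a$, and so $K^{-1}\in J_c$.

Now transport the form $a(K_-)$ of the cut $-k$ to the cut $0$. By Lemma \ref{lemLie}(2) we get a non-negative form in $\hf$. By \eqref{dirichlet} its kernel is $\{u=-G^-v\}$. So it equals $\dprod{u+G^-v}{K(u+G^-v)}$ for some $K>0$, that is,
$$a(K)+b(KG^-)+c(G^-KG^-)\in\hf.$$
Hence $\hf$ contains $\{c(K^{-1}),b(KG^-)\}=-2c(G^-)$, and $G^-\in J_c$.

Take $\omega_n=t/\lambda_n$ with $\lambda_n>0$ and let $t\to\infty$. Then $tG^-$ tends to the restriction of $\sum\lambda_nP_n$ to the layer $0$. So $J_c$ contains the restriction of each $P_n$, and in particular $1\in J_c$. By \eqref{pair}, $J_a\subset J_c$. The two spaces therefore equal one space $J$, and \eqref{pair} with $Y=1$ shows that it is a Jordan algebra. This proves (2).

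Transporting the form $c(K_+)$ of the cut $k'$ gives a form $\dprod{v+\Sigma^+u}{K(v+\Sigma^+u)}$ in $\hf$, with a new $K>0$. Then $\{a(K^{-1}),b(\Sigma^+K)\}=2a(\Sigma^+)$ lies in $\hf$, which completes (1).

By Lemma \ref{lemLie}(1), the forms $Q_n^0$ of some finite number $k_0$ of slabs on the left span $\hf$ for one choice of the variables. They then do so outside a proper algebraic set. Differentiating the inverse of $H^-$ shows that $-\dprod v{(\partial_nG^-)v}$ is the value of the form $Q_n^0$ at $(-G^-v,v)$. For $Y\in J$, the value of $c(Y)$ at the same vector is $\dprod v{Yv}$. So the $\partial_nG^-$ span $J$ whenever the $Q_n^0$ span $\hf$.
\end{proof}

We let $\Sy$ act on $V$ by restriction to the layer $0$.

\begin{lemma}\label{lemCommutant}
A real-linear operator on $V$ commutes with $J$ if and only if it is the restriction of an element of $\Sy$.
\end{lemma}
\begin{proof}
An element of $\Sy$ commutes with every $G^-$, and these span $J$ by Lemma \ref{lemJordan}(3).

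Conversely, let $S_0$ commute with $J$. Define $S_j$ on the other layers by $S_jT_j=T_jS_{j+1}$. Fix $\omega$ and add a large number $t$ to all its entries. Then $\Sigma^+=\Sigma_0(t)$, where
$$\Sigma_j(t)=T_j\left(A_{j+1}(\omega)+t-\Sigma_{j+1}(t)\right)^{-1}T_j^*,\qquad\Sigma_{k'\ell}=0.$$
Suppose $S_j$ commutes with $\Sigma_j(t)$ for all large $t$, as $S_0$ does. Then it commutes with $\lim t\Sigma_j(t)=T_jT_j^*$, which gives $S_{j+1}T_j^*=T_j^*S_j$. Consequently $S_{j+1}$ commutes with $A_{j+1}(\omega)-\Sigma_{j+1}(t)$. Since $\Sigma_{j+1}(t)\to0$, it commutes with both terms, and the induction continues.

On the left, $(G^-)^{-1}$ equals $A_0(\omega)+t$ minus a continued fraction of the same form, so the same argument applies. Thus $\bigoplus_jS_j\in\Sy_B$ for the box
\begin{equation}\label{box}
B=\{-k\ell+1,\dots,k'\ell\}\times W.
\end{equation}
For large $k,k'$ this box contains $\Lambda_*$, and Lemma \ref{lemLocal} finishes the proof.
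\end{proof}

A non-zero projection in $J$ is \emph{primitive} if it dominates no other non-zero projection in $J$. A \emph{frame} is a family $e_1,\dots,e_r$ of mutually orthogonal primitive projections with sum $1$. Every primitive projection belongs to a frame.

Given a frame, put $J_{pq}=e_pJe_q$. Taking spectral projections shows that $J_{pp}=\RR e_p$. If $x\in J_{pq}$ with $p\neq q$, then $x+x^*\in J$. Compressing anticommutators of such elements gives
\begin{equation}\label{peirce}
\begin{gathered}
xy^*+yx^*\in\RR e_p\qquad(x,y\in J_{pq}),\\
J_{pq}J_{qm}\subset J_{pm}\qquad(p,q,m\text{ distinct}).
\end{gathered}
\end{equation}
So a non-zero element of $J_{pq}$ is a multiple of an isometry from $\ran e_q$ onto $\ran e_p$, and $J_{pq}\neq0$ is an equivalence relation on the frame. The sum of an equivalence class commutes with $J$. We also note that if $X=\lambda e_p+\lambda'e_q+x+x^*$ with $x\in J_{pq}$ and $p\neq q$, then
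\begin{equation}\label{quadratic}
\Big(X-\tfrac{\lambda+\lambda'}2(e_p+e_q)\Big)^2=\Big(\tfrac{(\lambda-\lambda')^2}4+\norm x^2\Big)(e_p+e_q).
\end{equation}

\begin{lemma}\label{lemFrame}
If the class of $e_p$ does not have exactly two elements, then $\ran e_p$ is a multiplet.
\end{lemma}
\begin{proof}
Let $\Ac$ be the real associative algebra generated by $J$. By Lemma \ref{lemCommutant} and the double commutant theorem over $\RR$, the orthogonal projection onto any $\Sy$-invariant subspace of $V$ lies in $\Ac$. It is therefore enough to show that each Hermitian $X\in e_p\Ac e_p$ is a multiple of $e_p$. This is clear if the class has one element. Assume it has at least three.

We claim that $e_p\Ac e_q=J_{pq}$ for $q\neq p$ in the class. The left side is spanned by products $x_1\cdots x_h$ with $x_j\in J_{p_{j-1}p_j}$, where $p_0=p$, $p_h=q$ and consecutive indices differ. Let $h>1$. If three consecutive indices are distinct, \eqref{peirce} shortens the product. Otherwise the indices alternate between $p$ and $q$, and $h\geq3$. Choose a third index $m$ in the class, and $w\in J_{pm}$ with $ww^*=e_p$. By \eqref{peirce},
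$$x_1x_2x_3=\big(x_1(x_2w)\big)(w^*x_3)\in J_{pm}J_{mq}\subset J_{pq}.$$
So the product can again be shortened, and the claim follows.

Now take $w\in J_{pq}$ with $ww^*=e_p$. By the claim $Xw\in J_{pq}$. Then \eqref{peirce} gives $2X=(Xw)w^*+w(Xw)^*\in\RR e_p$.
\end{proof}

The next statement is where the dimension enters.

\begin{corollary}\label{corPrimitive}
If $d\geq2$, the range of every primitive projection of $J$ is a multiplet.
\end{corollary}
\begin{proof}
Let $e$ be the sum of a class in a frame. By Lemma \ref{lemCommutant} it is the restriction of an element of $\Sy$. By Lemma \ref{lemLocal} it acts site by site and vanishes at no site. The layer $0$ meets at least three cells. By Lemma \ref{lemJordan}(2), $J$ contains an operator $X$ which equals a different scalar on each of them. So $X$ has at least three distinct eigenvalues on $\ran e$. By \eqref{quadratic} the class cannot have two elements, and Lemma \ref{lemFrame} applies.
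\end{proof}

Call an invariant subspace \emph{primitive} if it is isomorphic, as an $\Sy$-module, to the range of a primitive projection of $J$.

\begin{lemma}\label{lemBox}
Let $d\geq1$, and let $B$ be the box \eqref{box} with $k\geq k_0$ and $k'\geq1$. For some $\omega$, all eigenspaces of $H^\omega_B$ are primitive.
\end{lemma}
\begin{proof}
All sets in this proof are semialgebraic. (The isomorphism type of an invariant subspace $\Kc$ is determined by the numbers $\dim Z_\alpha\Kc$.)

Let $\mathcal D$ be the set of $X\in J$ whose kernel projection is neither zero nor primitive. The set $\mathcal D+\RR1$ has empty interior in $J$. Indeed, the spectral projections of any $X$ can be refined to a frame, and the coefficients of $X$ in this frame can be perturbed to become distinct. The map $(X,t)\mapsto X+t$ is finite-to-one on $\mathcal D\times\RR$. Hence $\mathcal D$ has codimension at least two in $J$.

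Let $\mathcal Z$ be the set of $\omega=(\omega_-,\omega_+)$ for which $\ker H^\omega_B$ is neither zero nor primitive. If the lemma were false, $\mathcal Z$ would meet every line parallel to $(1,\dots,1)$. It therefore suffices to show that $\mathcal Z$ has codimension at least two.

Let $\mathcal Z_-$ be a proper algebraic set of $\omega_-$ outside which $G^-$ is defined, invertible and a submersion. Let $\mathcal Z_+$ be the proper algebraic set of $\omega_+$ on which $H^+$ is singular.

For every fixed real $\omega_-$, the polynomial $\omega_+\mapsto\det H^\omega_B$ is non-zero. To see this, set all entries of $\omega_+$ equal to $i$. A vector in the kernel then has $\Im\dprod\psi{H^\omega_B\psi}=0$, so it vanishes on the layers $j\geq1$, and hence everywhere by \eqref{jacobi}. Thus the part of $\mathcal Z$ with $\omega_-\in\mathcal Z_-$ has codimension at least two. The same holds for the part with $\omega_+\in\mathcal Z_+$.

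At all other points, \eqref{dirichlet} shows that $\psi\mapsto\psi_0$ is an $\Sy$-isomorphism from $\ker H^\omega_B$ onto the kernel of
$$X(\omega)=(G^-)^{-1}-\Sigma^+\in J.$$
So $\omega\in\mathcal Z$ implies $X(\omega)\in\mathcal D$. Inversion is a diffeomorphism of the set of invertible elements of $J$. Hence, for fixed $\omega_+$, the map $\omega_-\mapsto X(\omega)$ is a submersion, and the preimage of $\mathcal D$ has codimension at least two.
\end{proof}

We express this by a discriminant. Let $B$ be a finite union of cells, and let $\nu$ be the length of $\Hi_B$. For a complex matrix $M$ on $\Hi_B$, put
$$D_B(M)=\det\left[\Tr M^{p+q}\right]_{p,q=0}^{\nu-1}.$$
This polynomial is homogeneous of degree $\nu(\nu-1)$, and $D_B(M+z)=D_B(M)$ for $z\in\CC$. Suppose $M$ is Hermitian and commutes with $\Sy$. Then $\Hi_B$ is an orthogonal sum of $\nu$ multiplets, of dimensions $d_j$, on which $M$ takes scalar values $\lambda_j$. We call the $\lambda_j$ the \emph{levels} of $M$. Vandermonde's formula gives
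\begin{equation}\label{disc}
D_B(M)=\prod_jd_j\prod_{j<j'}(\lambda_j-\lambda_{j'})^2.
\end{equation}
By Corollary \ref{corPrimitive} and Lemma \ref{lemBox},
\begin{equation}\label{nonzero}
D_B(H^\omega_B)\not\equiv0\qquad\text{for the boxes of Lemma \ref{lemBox}, if }d\geq2.
\end{equation}

We return to $\ZZ^d$ and to random $\omega$. Let $\mu$ be a finite measure with the same null sets as $E_{H^\omega}$, and let $\rho_B(E)$ be the density of $\chi_BE_{H^\omega}(\cdot)\chi_B$ with respect to $\mu$. It is a non-negative matrix commuting with $\Sy$. If $B_j\uparrow\ZZ^d$, the spectral multiplicity at $\mu$-almost every $E$ is $\sup_j\rank\rho_{B_j}(E)$.

\begin{lemma}\label{lemTransfer}
Let $B$ be a box, and let $F$ be a polynomial in the entries of a complex matrix on $\Hi_B$. Assume $F(M+z)=F(M)$ for $z\in\CC$, and $F(H^\omega_B)\not\equiv0$. Then almost surely the following holds for $\mu_s$-almost every $E$ with $\rho_B(E)\neq0$. There are Hermitian matrices $X,Y$ commuting with $\Sy$ such that
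$$F(X+iY)\neq0,\qquad X\rho_B(E)=Y\rho_B(E)=0.$$
\end{lemma}
\begin{proof}
Almost surely $F(H^\omega_B)\neq0$. For $\Im z>0$, the inverse of $G(z)=\chi_B(H^\omega-z)^{-1}\chi_B$ is
$$M(z)=H^\omega_B-z-\Sigma(z),\qquad\Sigma(z)=\chi_BH_0\chi_{B^c}(H^\omega_{B^c}-z)^{-1}\chi_{B^c}H_0\chi_B.$$
The function $F(M(z))=F(H^\omega_B-\Sigma(z))$ is a polynomial in Borel transforms of finite measures, so it is a quotient of bounded analytic functions. It tends to $F(H^\omega_B)\neq0$ as $\Im z\to\infty$. Therefore, outside a Lebesgue null set $A^\omega$, the limit $M(E+i0)$ exists and $F(M(E+i0))\neq0$.

The set $A^\omega$ does not change when the same number is added to all the variables in $B$. By \eqref{average} and Fubini's theorem, $\chi_BE_{H^\omega}(A^\omega)\chi_B=0$ almost surely. So we need only consider $E\notin A^\omega$.

Divide the identity $M(z)\,\Im G(z)\,M(z)^*=-\Im M(z)$ by $\Im F_\mu(z)$, and let $z=E+i\epsilon$ with $\epsilon\downarrow0$. By \eqref{poisson}, the matrix $M=M(E+i0)$ satisfies $M\rho_B(E)M^*=0$ for $\mu_s$-almost every such $E$. Hence $M\rho_B(E)=0$. Let $X=\Re M$ and $Y=\Im M$. They commute with $\Sy$, since $\Sy$ commutes with real functions of $H^\omega_{B^c}$. Finally $Y\leq0$, so $M\phi=0$ implies first $Y\phi=0$ and then $X\phi=0$.
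\end{proof}

\leftline{\bf Proof of Theorem \ref{mainThm}:}
By \eqref{nonzero}, applied to wider and wider bars, there are boxes $B_j\uparrow\ZZ^d$ for which Lemma \ref{lemTransfer} holds with $F=D_{B_j}$. Suppose $\ran\rho_{B_j}(E)$ had length at least two. Then $0$ would be a repeated level of $X+tY$ for every real $t$. By \eqref{disc} the polynomial $D_{B_j}(X+tY)$ would vanish for real $t$, and hence for $t=i$. This contradicts the lemma.

So for $\mu_s$-almost every $E$, each $\ran\rho_{B_j}(E)$ is zero or a multiplet, and it is non-zero for large $j$. Since $Z_\alpha\rho_{B_j}$ is a compression of $Z_\alpha\rho_{B_{j+1}}$, the type $\alpha(E)$ of this multiplet does not depend on $j$. The multiplicity of $H^\omega$ on $Z_\alpha\Hi$ at $E$ is $\sup_j\rank Z_\alpha\rho_{B_j}(E)$. It equals $m_\alpha$ if $\alpha=\alpha(E)$, and zero otherwise. This proves (2).

If $E$ is an eigenvalue, it is an atom of $\mu_s$. Its eigenspace is thus an invariant subspace of $Z_{\alpha(E)}\Hi$ of dimension $m_{\alpha(E)}$, which proves (1).
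\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{chainThm}:}
Here $V=\CC^N$. The sum of a class in a frame is complex-linear and commutes with $J$. By Lemmas \ref{lemLocal} and \ref{lemCommutant} it extends to a complex-linear element of $\Sy$, so it equals $1$. Each frame is thus a single class. If no frame has exactly two elements, Lemma \ref{lemFrame} replaces Corollary \ref{corPrimitive}, and the proof of Theorem \ref{mainThm} applies unchanged.

Suppose some frame has two elements. Both have rank $N/2$. By \eqref{quadratic}, every traceless element of $J$ has a scalar square. So every non-zero element of $J$ has rank $N/2$ or $N$, and primitive projections have rank $N/2$. A suitably normalized orthogonal basis of the traceless part of $J$ consists of anticommuting involutions. These act irreducibly on $\CC^N$, so $\CC^N$ is an irreducible complex Clifford module and $N$ is a power of two.

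For the upper bound, Lemma \ref{lemBox} gives a matrix $H^\omega_B$ whose eigenvalues all have multiplicity $N/2$. The complex matrices with an eigenvalue of algebraic multiplicity larger than $N/2$ form an algebraic set, invariant under adding scalars. Choose a polynomial which vanishes on this set but not at the traceless part of that $H^\omega_B$. Let $F(M)$ be its value at the traceless part of $M$. Lemma \ref{lemTransfer} gives $\rank\rho_B(E)\leq N/2$ for $\mu_s$-almost every $E$, for all long $B$.

For the lower bound, consider the blocks of $G=(H^\omega_B-E)^{-1}$. For all but finitely many real $E$, with $G^-$ and $\Sigma^+$ evaluated at $\omega-E$,
$$G(0,0)=\big((G^-)^{-1}-\Sigma^+\big)^{-1}\in J,\qquad T_0G(1,1)T_0^*=\big((\Sigma^+)^{-1}-G^-\big)^{-1}\in J.$$
Take residues and then let $B\uparrow\ZZ$. This shows that the corresponding blocks of the spectral measure of $H^\omega$ take values in $J$. Hence $\rho_{\{0\}}(E)$ and $T_0\rho_{\{1\}}(E)T_0^*$ lie in $J$. The subspace $\Hi_{\{0,1\}}$ is cyclic, because the $T_j$ are invertible. So for $\mu$-almost every $E$ one of these two matrices is non-zero, and its rank is at least $N/2$.

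In the example \eqref{clifford} take $\ell=k$ and $P_x=\chi_x$. A symmetry is a constant real-linear map commuting with all $\gamma_x$. Since $N=2^{(k-1)/2}$, these matrices act irreducibly, so the model is irreducible. The space $\RR1+\sum_x\RR\gamma_x$ is closed under inversion, so it contains the continued fractions $G^-$, and therefore $J$. By Lemma \ref{lemCommutant}, $J\neq\RR1$. Thus frames have two elements, and the multiplicity is $N/2$.

If $j$ is even, then $k\equiv3\pmod4$. The product $\gamma_1\cdots\gamma_k$ is then a scalar with square $-1$. Every symmetry commutes with it, and so is complex-linear.
\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{minamiThm}:}
We may take $I=[E-\epsilon,E+\epsilon]$ with $\epsilon\leq1$. We use the elementary bound
\begin{equation}\label{sublevel}
|\{s\in\RR:|f(s)|\leq\delta\}|\leq2q\,\delta^{1/q}
\end{equation}
for a monic polynomial $f$ of degree $q\geq1$. By induction on the number of variables it gives the following. For any non-zero polynomial $f$ in independent variables with bounded densities, there are $C,\theta_0>0$ such that $\PP(|f|\leq\delta)\leq C\delta^{\theta_0}$.

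\medskip\noindent\emph{Step 1: reduction to a set of bounded size.}
Suppose $\ran E_{H^\omega_\Lambda}(I)$ contains an invariant subspace $\Kc$ of length two. For some site $x$, the compression of $\chi_x$ to $\Kc$ has norm at least $|\Lambda|^{-1}$. It commutes with $\Sy$. So $\Kc$ is an orthogonal sum of multiplets $\Kc_1,\Kc_2$ on which this compression is scalar, with value at least $|\Lambda|^{-1}$ on $\Kc_1$. The compression of each $\chi_y$ to $\Kc_2$ is also scalar, and for some $y$ it is at least $|\Lambda|^{-1}$. For $\psi=\psi'+\psi''\in\Kc_1\oplus\Kc_2$ we get
$$\norm{\psi(x)}\geq|\Lambda|^{-1/2}\norm{\psi'},\qquad\norm{\psi(y)}\geq|\Lambda|^{-1/2}\norm{\psi''}-\norm{\psi'}.$$
Hence, for any $B\subset\Lambda$ containing $x$ and $y$,
\begin{equation}\label{visible}
\norm\psi\leq3|\Lambda|\norm{\chi_B\psi}\quad(\psi\in\Kc),\qquad\Tr\big(\chi_BE_{H^\omega_\Lambda}(I)\big)\geq|\Lambda|^{-1}.
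\end{equation}

Measure side lengths in cells, and let $w$ be the side of $\Lambda_*$. By \eqref{nonzero} and periodicity, there is $w'\geq w$ such that $D_B(H^\omega_B)\not\equiv0$ for every box whose first side is at least $w'$ and whose other sides lie between $w$ and $2w$. Let $\Lambda$ have at least $3w'$ cells on each side.

Choose boxes of size $w'\times w\times\dots\times w$ in $\Lambda$ containing $x$ and $y$ respectively. If their $\ell^\infty$ distance is at most one, let $B$ be the smallest box containing both. Otherwise let $B$ be their union. In the second case $H^\omega_B$ is a direct sum, and its two sets of levels can be shifted independently. In both cases $D_B(H^\omega_B)\not\equiv0$. Up to relabelling the variables, only finitely many polynomials arise in this way.

There are at most $|\Lambda|^2$ pairs $x,y$. So it suffices to fix $B$ and show that a subspace $\Kc$ satisfying \eqref{visible} exists with probability at most $C|\Lambda|^2\epsilon^{1+\theta}$.

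\medskip\noindent\emph{Step 2: the factor $\epsilon$.}
Let $B'$ be the union of the cells of $\Lambda\setminus B$ at $\ell^\infty$ distance one from $B$, and let $B''=\Lambda\setminus(B\cup B')$. The set $B'$ is non-empty and of bounded size. At the cost of a constant factor in the probability, we may give the variables in $B\cup B'$ the standard Cauchy law, and replace $H^\omega_\Lambda$ by
$$H^\omega_\Lambda+t\chi_B+s\chi_{B'},$$
with $s,t$ independent and uniform on $[0,1]$. This is because $g_n(u)\leq C(1+u^2)^{-1}$, and the Cauchy density changes by a bounded factor under a shift of size at most one. Put
\begin{gather*}
R=(H^\omega_{\Lambda\setminus B}+s\chi_{B'}-E)^{-1},\qquad R''=(H^\omega_{B''}-E)^{-1},\qquad Y=\chi_BH_0\chi_{B'},\\
K=H^\omega_{B'}-E-\chi_{B'}H_0R''H_0\chi_{B'},\qquad M=H^\omega_B-Y(K+s)^{-1}Y^*.
\end{gather*}
These matrices exist almost surely, commute with $\Sy$ and do not depend on $t$. Schur's formula gives $\chi_{B'}R\chi_{B'}=(K+s)^{-1}$, and then
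$$\norm{(M+t-E)\chi_B\psi}\leq C\epsilon(1+\norm R)\norm\psi\qquad(\psi\in\Kc).$$

Suppose $\norm R\leq\epsilon^{-1/2}$. By \eqref{visible}, $\norm{(M+t-E)\phi}\leq\delta\norm\phi$ on the length two subspace $\chi_B\Kc$, where $\delta=C|\Lambda|\epsilon^{1/2}$. The spectral projection of $M+t-E$ for $[-\delta,\delta]$ is then injective on this subspace. So two levels of $M$ differ by at most $2\delta$. Our event is therefore contained in
$$\mathcal E=\{\norm R>\epsilon^{-1/2}\}\cup\{\text{two levels of }M\text{ differ by at most }2\delta\},$$
which does not involve $t$. Integrate first over $t$, using \eqref{average} and the trace bound in \eqref{visible}. This bounds the probability of our event by $C|\Lambda|\epsilon\,\PP(\mathcal E)$.

\medskip\noindent\emph{Step 3: the factor $\epsilon^\theta$.}
It remains to show that $\PP(\mathcal E)\leq C|\Lambda|\epsilon^\theta$. Let $h\geq1$. By \eqref{wegner} and the remark after \eqref{sublevel}, outside an event of probability $C|\Lambda|(\epsilon^{1/2}+h^{-1})+C\epsilon^{\theta_0/8}$ we have $\norm R\leq\epsilon^{-1/2}$ and
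\begin{equation}\label{good}
\norm{R''}\leq h,\qquad|\omega_n|\leq h\ \text{ in }B\cup B',\qquad|D_B(H^\omega_B)|\geq\epsilon^{1/8}.
\end{equation}
The conditions \eqref{good} do not involve $s$. Fix an $\omega$ satisfying them.

With $r=\dim\Hi_{B'}$, the matrix $\det(K+s)M$ is a polynomial in $s$ with leading term $s^rH^\omega_B$. Its norm is at most $Ch^{r+1}$ on $[0,1]$. Hence
$$f(s)=\frac{D_B\big(\det(K+s)M\big)}{D_B(H^\omega_B)}$$
is a monic polynomial of bounded degree $q=r\nu(\nu-1)\geq1$. If two levels of $M$ differ by at most $2\delta$, then \eqref{disc} gives $|f(s)|\leq C\delta h^{C_1}\epsilon^{-1/8}$, with $C_1$ depending only on the model. Choose $h$ so that $h^{C_1}=\epsilon^{-1/8}$. Then $|f(s)|\leq C|\Lambda|\epsilon^{1/4}$. By \eqref{sublevel}, the set of such $s$ has measure at most $C|\Lambda|\epsilon^{1/(4q)}$.
\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{statThm}:}
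Write $\Lambda=\Lambda_L$. For a box $B\subset\Lambda$, define the point process
$$\xi_{B,\alpha}(f)=m_\alpha^{-1}\Tr\Big(Z_\alpha f\big(|\Lambda|(H^\omega_B-E)\big)\Big),$$
which counts the rescaled levels of type $\alpha$. Then $\xi_{L,E}=\sum_\alpha m_\alpha\xi_{\Lambda,\alpha}$. Partition $\Lambda$ into boxes $B_k$ with between $r$ and $2r$ cells on each side, where $r=\lceil(\log L)^3\rceil$. We claim that, for $f\in L^1(\RR)$,
\begin{equation}\label{approx}
\Ex\Big|\xi_{\Lambda,\alpha}(f)-\sum_k\xi_{B_k,\alpha}(f)\Big|\to0,\qquad\Ex\sum_k\xi_{B_k,\alpha}(f)\to n_\alpha(E)\int f.
\end{equation}

By \eqref{wegner}, both expressions are bounded by $C\norm f_1$. It is thus enough to treat $f(u)=\Im(u-\zeta)^{-1}$ with $\Im\zeta>0$, since these functions span a dense subspace. Let $z=E+\zeta/|\Lambda|$ and $G_B=(H^\omega_B-z)^{-1}$. Then
$$\xi_{B,\alpha}(f)=\frac1{m_\alpha|\Lambda|}\sum_{x\in B}\Tr\big(Z_\alpha(x)\,\Im G_B(x,x)\big).$$
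Let $x\in B_k$ be at distance at least $(\log L)^2$ from $\ZZ^d\setminus B_k$. For $B=\Lambda$ or $B=\ZZ^d$, the resolvent identity and \eqref{loc} give
$$\Ex\norm{G_B(x,x)-G_{B_k}(x,x)}\leq Cr^d(\Im z)^{s-2}e^{-\gamma(\log L)^2}\to0.$$
The other sites form a vanishing fraction of $\Lambda$, and by \eqref{wegner} each of their terms has bounded expectation. The case $B=\Lambda$ proves the first limit in \eqref{approx}. The case $B=\ZZ^d$ shows that the second expression equals $\Im F_{\kappa_\alpha}(z)+o(1)$. This tends to $\pi n_\alpha(E)$ by Fatou's theorem on non-tangential limits.

Regard $(\xi_{B_k,\alpha})_\alpha$ as one point process with marks $\alpha$. These processes are independent for different $k$. Let $X_k$ be the number of points of the $k$-th process in a fixed bounded interval. Then $X_k\leq Cr^d$, and $\max_k\PP(X_k\geq1)\to0$ by \eqref{wegner}. Theorem \ref{minamiThm} gives
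$$\sum_k\Ex[X_k;\,X_k\geq2]\leq Cr^{4d}|\Lambda|^{-\theta}\to0.$$
By the Poisson limit theorem for asymptotically negligible arrays \cite[Section 11.2]{DV}, the sum converges to the marked Poisson process with intensities $n_\alpha(E)$. Together with \eqref{approx}, this proves the convergence.

Finally, let $g_n>0$ almost everywhere, and suppose $\kappa_\alpha(A)=0$. Then, for almost every $\omega$, the trace $\Tr(\chi_{B_0}Z_\alpha E_{H^\omega+t\chi_{B_0}}(A))$ vanishes for almost every $t\in\RR$. By \eqref{average}, $|A|\Tr(\chi_{B_0}Z_\alpha)=0$. Since $Z_\alpha$ vanishes at no site, $|A|=0$. Hence $n_\alpha>0$ almost everywhere.
\qed

\bigskip
\leftline{\bf Proof of Corollary \ref{equivCor}:}
Statement (1) implies the others by Theorems \ref{mainThm}, \ref{minamiThm} and \ref{statThm}. Suppose now that some $m_\alpha\geq2$. Since $n_\alpha>0$ almost everywhere, the limit in Theorem \ref{statThm} has multiple points, so (4) fails.

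By \eqref{loc} and Fatou's lemma, for each $E\in U$ we have $\liminf_{\epsilon\downarrow0}\norm{(H^\omega-E-i\epsilon)^{-1}\chi_x}<\infty$ almost surely. So there is no absolutely continuous spectrum in $U$. As $\kappa_\alpha(U)>0$, the space $Z_\alpha\Hi$ carries singular spectrum with positive probability, and (2) fails.

For a fixed box $\Lambda$, every $H^\omega_\Lambda$ has a degenerate eigenvalue. Since $g_n>0$, one lies in $U$ with positive probability. Cutting $U$ into $k$ equal intervals, (3) would bound this probability by $O(k^{-\theta})$ for every $k$. So (3) fails.
\qed

\end{document}
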